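\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathfrak{A}_5}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Algebraic Montgomery-Yang Problem]{Algebraic Montgomery-Yang
Problem: a short proof of the non-cyclic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J17}
\keywords{$\Q$-homology projective plane, quotient singularity,
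divisor class group, extremal ray}

\begin{abstract}
Let $S$ be a projective surface with quotient singularities, not all
cyclic, and with $b_2(S)=1$. Hwang and Keum proved that $S$ has at most
$3$ singular points if its smooth locus $S^0$ is simply connected. They
also showed that if $H_1(S^0,\Z)=0$ and there are more than $3$ singular
points, then $S$ is a quotient of $\PP^2$ by a group of icosahedral type.

We give a short proof of both statements. After one curve is extracted
from the non-cyclic point, the divisor class group, with $30$ times the
intersection form, is a unimodular lattice of rank $2$. One application
of adjunction in this lattice replaces the family-by-family study of
$(-1)$-curves in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

A smooth circle action on an odd-dimensional sphere is called pseudofree
if it has no fixed points and all but finitely many of its orbits are
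free. Montgomery and Yang \cite{MY} found such actions on homotopy
$7$-spheres with any number of non-free orbits. Dimension $5$ is expected
to behave differently.

\begin{conjecture}[Montgomery-Yang Problem, \cite{FS}]
No pseudofree circle action on $\mathbb{S}^5$ has more than $3$ non-free
orbits.
\end{conjecture}

The orbit space of such an action is a $4$-dimensional orbifold with the
Betti numbers of the complex projective plane $\PP^2$. A normal projective
surface $S$ with these Betti numbers is a \emph{$\Q$-homology projective
plane}. Write $S^0=S\setminus\Sing(S)$. Koll\'ar proposed the following
algebraic counterpart.

\begin{conjecture}[Algebraic Montgomery-Yang Problem, \cite{Kol08}]
\label{amy}
A $\Q$-homology projective plane $S$ with quotient singularities and
$\pi_1(S^0)=\{1\}$ has at most $3$ singular points.
\end{conjecture}

The purpose of this paper is to give a short proof of the non-cyclic case,
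which is due to Hwang and Keum.

\begin{theorem}[\cite{HK1}]\label{main}
If a $\Q$-homology projective plane $S$ has quotient singularities, not
all cyclic, and $\pi_1(S^0)=\{1\}$, then $|\Sing(S)|\le3$.
\end{theorem}

The bound fails if one only assumes $H_1(S^0,\Z)=0$. For $m$ prime to $30$,
let $I_m\subset GL(2,\CC)$ be generated by the binary icosahedral group
and the group $\mu_{2m}$ of scalar $2m$-th roots of unity. It has order
$120m$, and $I_m/\mu_{2m}$ is the icosahedral group
$\Af\subset PGL(2,\CC)$. It acts on $\PP^2\supset\CC^2$, and the
\emph{Brieskorn quotient} $\PP^2/I_m$ has $4$ singular points, while its
smooth locus has fundamental group $\Af$ (\cite{Kol08}, Example 31).
Theorem \ref{main} follows from the fact that there are no other examples,
and we prove this as well.

\begin{theorem}[\cite{HK1}]\label{class}
Suppose that a $\Q$-homology projective plane $S$ has quotient
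singularities, at least $4$ in number and not all cyclic, and that
$H_1(S^0,\Z)=0$. Then:
\begin{enumerate}
\item There are exactly $4$ singular points. One is of type $\CC^2/I_m$.
If the branches of its dual graph have types $\frac12(1,1)$,
$\frac13(1,3-\alpha)$, $\frac15(1,5-\beta)$, then the other three points
have types $\frac12(1,1)$, $\frac13(1,\alpha)$, $\frac15(1,\beta)$.
\item $-K_S$ is ample.
\item The minimal resolution of $S$ is an iterated blow-up of a Hirzebruch
surface over three points, which are cut out on a section by three fibres.
\item $S\cong\PP^2/I_m$.
\item $\pi_1(S^0)\cong\Af$.
\end{enumerate}
\end{theorem}

The proof in \cite{HK1} starts from $48$ infinite families of singularity
types. A Diophantine condition, solved for each family, leaves $8$ families
and $2$ sporadic cases, and the $(-1)$-curves on the minimal resolution are
then analyzed in each of these. We work instead on the surface $Y\to S$
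that extracts only the central curve $E$ of the non-cyclic point. It has
six singular points, of orders $2,2,3,3,5,5$. Because each order occurs
twice and $Y$ has Picard number $2$, the class group of $Y$ is unimodular
for $30$ times the intersection form (Lemma \ref{lattice}). In this lattice,
adjunction leaves no room for a curve $C$ with $C^2<0$ and $K_YC<0$
(Lemma \ref{nocurve}). So $Y$ is fibred over $\P P^1$ with $E$ as a section,
and the $\Af$-cover of $S^0$ is pulled back from the base. These two lemmas
are the new part of the argument, and neither depends on $m$.

The other ideas have earlier sources. The opening reduction (Lemmas
\ref{onto} and \ref{four}), the use of square determinants, and the use of
the orbifold Bogomolov-Miyaoka-Yau inequality to find the sign of $K_S$
follow \cite{HK1}; we include the proofs. Extracting a curve and contracting
the other extremal ray is a basic step in \cite{KeM}, and Belousov
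(\cite{Bel}, Section 4) applied it to the central curve of a non-cyclic
point on a log del Pezzo surface. The comparison of discriminants in
Lemma \ref{canonical} is a version of the linking form obstruction used in
\cite{JPP1}. The final base change is familiar from the Platonic fibrations
of Miyanishi and Tsunoda \cite{MT}. Brieskorn quotients also fall under the
much longer classifications of log del Pezzo surfaces in \cite{Lac} and
\cite{BH}, which we do not use.

Conjecture \ref{amy} is now a theorem: Jo, Park and Park \cite{JPP2}
completed the cyclic case, after \cite{HK2}, \cite{HK3} and \cite{JPP1}.
For the non-cyclic case their proof relies on \cite{HK1}.

\medskip
All varieties are complex.

\section{Surfaces with quotient singularities}

\subsection{}\label{local}
A quotient singularity $p$ is a germ $\CC^2/G_p$, where
$G_p\subset GL(2,\CC)$ is finite and contains no quasi-reflections. We call
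$|G_p|$ the order of $p$. By Brieskorn's classification \cite{Bri}, a
non-cyclic $G_p$ is of one of four types.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
\text{Type}&\text{dihedral}&\text{tetrahedral}&\text{octahedral}&I_m\\
\hline
|G_p|&\ge8&\ge24&\ge48&120m\\
|G_p^{ab}|&\text{even}&\text{divisible by }3&\text{even}&m\\
\hline
\end{array}
\]

The exceptional divisor of the minimal resolution of $\CC^2/I_m$ consists
of a central curve and three chains, called its branches. Contracting the
branches gives $(\Bl_0\CC^2)/I_m$. This surface has three cyclic singular
points, of orders $2,3,5$, all on its exceptional curve $E\cong\PP^1$. It
is the quotient of the total space of $\mathcal{O}_{\PP^1}(-2m)$ by an
action of $\Af$ that is free outside a finite set. Dividing the
intersection numbers of the zero section by $60$, we get
\begin{equation}\label{E}
E^2=-\frac m{30},\qquad (K+E)E=-\frac1{30},\qquad KE=\frac{m-1}{30}.
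\end{equation}

\subsection{}
For a projective surface $S$ with quotient singularities, put
\[
e_{orb}(S)=e(S)-\sum_{p\in\Sing(S)}\Big(1-\frac1{|G_p|}\Big).
\]
We use two general theorems, the orbifold Bogomolov-Miyaoka-Yau inequality
and the contraction theorem.

\begin{theorem}[\cite{Miy}, \cite{KNS}, \cite{Meg}, \cite{KeM}]\label{bmy}
If $K_S$ is nef, then $K_S^2\le3e_{orb}(S)$. If $K_S$ or $-K_S$ is nef,
then $e_{orb}(S)\ge0$.
\end{theorem}

\begin{theorem}[\cite{KoM}, Theorem 3.7]\label{cone}
Let $Y$ be a projective surface with quotient singularities. An extremal
ray of $\overline{NE}(Y)$ on which $K_Y$ is negative is spanned by a curve.
There is a morphism with connected fibres from $Y$ onto a normal projective
variety that contracts exactly the curves in this ray.
\end{theorem}

We also need a standard form of adjunction.

\begin{lemma}\label{adj}
Let $Y$ be a projective surface whose singular points $x$ are quotient
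singularities of prime orders $r_x$. For every irreducible curve
$C\subset Y$,
\[
(K_Y+C)C\ge-2+\sum_{x\in C\cap\Sing(Y)}\Big(1-\frac1{r_x}\Big).
\]
\end{lemma}

\begin{proof}
On the normalization of $C$, the divisor $K_Y+C$ restricts to the canonical
divisor plus an effective $\Q$-divisor, the different (\cite{Kol13},
Section 4.1). Let $c$ be its coefficient at a branch of $C$ through $x$.
Let $\hat C$ be the preimage of $C$ in the smooth local cover of $x$. Choose
a branch of $\hat C$ over the given one; it has degree $s\in\{1,r_x\}$ over
it. The Hurwitz formula gives $sc=\hat c+s-1$, where $\hat c\ge0$ is the
coefficient of the different of $\hat C$. If $s=r_x$, then $c\ge1-1/r_x$.
If $s=1$, then $\hat C$ has several branches, so $c=\hat c\ge1$.
\end{proof}

\subsection{}
Let $S$ be a $\Q$-homology projective plane with quotient singularities and
$S'\to S$ its minimal resolution. The exceptional curves span a negative
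definite lattice $R=\bigoplus_pR_p$, and $b_2(S')=1+\rank R$. We write
$R^*=\Hom(R,\Z)$. The group $R_p^*/R_p$ is the first homology group of the
link of $p$, which is $G_p^{ab}$.

\begin{lemma}\label{onto}
Assume that $H_1(S^0,\Z)=0$. Then:
\begin{enumerate}
\item $\Pic(S')=H^2(S',\Z)$ is torsion free and unimodular, and
$K_{S'}^2=10-b_2(S')$.
\item The map $\Pic(S')\to R^*$ given by intersection is surjective.
\item The numbers $|G_p^{ab}|$ are pairwise coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $H_1(S',\Z)$ is a quotient of $H_1(S^0,\Z)$, so it vanishes.
Hence $q(S')=0$, and $H^2(S',\Z)$ is torsion free and unimodular. Algebraic
classes span $H^2(S',\Q)$, so $p_g(S')=0$. Now use the exponential sequence
and Noether's formula.

(2) Let $\Delta\subset S'$ be the exceptional locus. The cokernel of
$H^2(S',\Z)\to H^2(\Delta,\Z)=R^*$ embeds in $H^3(S',\Delta;\Z)$, which is
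$H_1(S^0,\Z)=0$ by duality.

(3) By (1) and (2), every linear form on $R$ extends to $\Pic(S')$. So
$\Pic(S')/R$ is torsion free, hence isomorphic to $\Z$. It surjects onto
$R^*/R=\bigoplus_pG_p^{ab}$, which is therefore cyclic.
\end{proof}

\section{Proof of Theorem \ref{class}}

From now on $S$ satisfies the hypotheses of Theorem \ref{class}.

\begin{lemma}\label{four}
$S$ has exactly $4$ singular points: three of orders $2,3,5$, and one of
type $\CC^2/I_m$.
\end{lemma}

\begin{proof}
Fix a non-cyclic point $p_0$, choose any three other singular points, and
let $\sigma$ be the sum of $1/|G_p|$ over these four. Since $e(S)=3$ and one
of $\pm K_S$ is nef, Theorem \ref{bmy} gives $\sigma\ge1$. We apply
Lemma \ref{onto}(3) and the table in \ref{local} three times.

If none of the four has order $2$, then
$\sigma\le\frac13+\frac14+\frac15+\frac18<1$. So one has order $2$, which
excludes the dihedral and octahedral types. If none has order $3$, then
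$\sigma\le\frac12+\frac15+\frac17+\frac1{24}<1$. So one has order $3$, which
excludes the tetrahedral type. If none has order $5$, then
$\sigma\le\frac12+\frac13+\frac17+\frac1{120}<1$.

Thus $p_0$ is of type $\CC^2/I_m$, and any three other singular points have
orders $2,3,5$. In particular there are only three others.
\end{proof}

Factor the minimal resolution as
\[
S'\xrightarrow{\ g\ }Y\xrightarrow{\ \pi\ }S,
\]
where $g$ contracts all exceptional curves except the central curve over
$p_0$. Then $Y$ is projective of Picard number $2$, and the exceptional
curve $E$ of $\pi$ satisfies \eqref{E}. For each $\ell\in\{2,3,5\}$ the
surface $Y$ has two singular points of order $\ell$,
\[
x_\ell\in E\ \text{ of type }\tfrac1\ell(1,q_\ell),\qquad
x'_\ell\notin E\ \text{ of type }\tfrac1\ell(1,q'_\ell),
\]
and it has no other singular points. Let $\Lambda=\Cl(Y)$ be the group of
Weil divisor classes, and put
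\[
\ip AB=30\,A\cdot B\qquad(A,B\in\Lambda).
\]

\begin{lemma}\label{lattice}
\begin{enumerate}
\item $\Lambda\cong\Z^2$, and the form $\ip{\ }{\ }$ is integral of
determinant $-1$. In particular, $\ip AB^2-\ip AA\ip BB$ is a perfect square
for all $A,B\in\Lambda$.
\item For each $\ell\in\{2,3,5\}$ there is an isomorphism
$(u,u'):\Lambda/\ell\Lambda\to(\Z/\ell)^2$ with
\[
\ip AB\equiv\frac{30}\ell\Big(q_\ell\,u(A)u(B)+q'_\ell\,u'(A)u'(B)\Big)
\pmod\ell.
\]
If $A$ is Cartier at $x_\ell$, then $u(A)=0$. If $A$ is Cartier at
$x'_\ell$, then $u'(A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N=\bigoplus_{x\in\Sing(Y)}N_x$ be the lattice spanned by the curves
contracted by $g$, so that $\Lambda=\Pic(S')/N$. As a group, $N$ is a direct
summand of $R$. So $\Pic(S')\to N^*$ is surjective by Lemma \ref{onto}(2),
with kernel $N^\perp$. As in the proof of Lemma \ref{onto}(3), it follows
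that $\Lambda$ is torsion free, so $\Lambda\cong\Z^2$. We also get an exact
sequence
\[
0\to N^\perp\to\Lambda\to N^*/N\to0,\qquad
N^*/N\cong(\Z/2\oplus\Z/3\oplus\Z/5)^2=(\Z/30)^2.
\]
Any surjection $\Z^2\to(\Z/30)^2$ has kernel $30\Z^2$. Hence
\begin{equation}\label{thirty}
N^\perp=30\Lambda,\qquad\Lambda/30\Lambda\cong\bigoplus_xN_x^*/N_x.
\end{equation}
Since $\Pic(S')$ is unimodular, intersection identifies $N^\perp$ with
$\Hom(\Lambda,\Z)$. Therefore $\ip AB=(30A)\cdot B$ is integral and
unimodular. Its determinant is $-1$ by the Hodge index theorem, so every
$2\times2$ Gram determinant is minus a square.

(2) Represent $A$ by a divisor $A'$ on $S'$ and write
$A'=g^*A+\sum_xA_x$ with $A_x\in N_x^*\subset N_x\otimes\Q$. The isomorphism
in \eqref{thirty} sends $A$ to $(A_x\bmod N_x)_x$, and $A_x\in N_x$ if $A$ is
Cartier at $x$. Intersection numbers on $S'$ are integers, so
\[
A\cdot B\equiv-\sum_xA_x\cdot B_x\pmod\Z.
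\]
If $x$ has type $\frac1\ell(1,q)$, then $N_x^*/N_x$ is generated by the dual
vector of the first curve of its chain, and this vector has square $-q/\ell$.
Let $u,u'$ be the coordinates with respect to these generators at
$x_\ell,x'_\ell$. Multiplying the congruence by $30$ and reducing modulo
$\ell$ gives the formula.
\end{proof}

\begin{lemma}\label{canonical}
We have $-K_Y=2H$ for some $H\in\Lambda$, and $\kappa:=\ip HH$ equals $1$ or
$37$. Moreover, $-K_S$ is ample.
\end{lemma}

\begin{proof}
The divisor $K_Y$ is Cartier at the rational double points $x_2,x'_2$, so
$K_Y\in2\Lambda$ by Lemma \ref{lattice}(2).

Write $K_{S'}=g^*K_Y-\sum_xD_x$, with $D_x$ supported on $g^{-1}(x)$. Since
$K_{S'}^2=8-\rank N$, we have
\[
K_Y^2=8+\sum_x\delta_x,\qquad\delta_x:=-D_x^2-\rank N_x.
\]
The values of $\delta_x$ are as follows, where
$\frac15(1,3)\cong\frac15(1,2)$.
\[
\renewcommand\arraystretch{1.4}
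\begin{array}{|c|c|c|c|c|c|c|}
\hline
\text{Type}&\frac12(1,1)&\frac13(1,1)&\frac13(1,2)&\frac15(1,1)&
\frac15(1,2)&\frac15(1,4)\\
\hline
\text{Chain}&[2]&[3]&[2,2]&[5]&[3,2]&[2,2,2,2]\\
D_x&0&\frac13&0&\frac35&(\frac25,\frac15)&0\\
\delta_x&-1&-\frac23&-2&\frac45&-\frac85&-4\\
\hline
\end{array}
\]
Comparing determinants in the two parts of Lemma \ref{lattice} shows that
$-q_\ell q'_\ell$ is a square modulo $\ell$. Thus $\{q_3,q'_3\}=\{1,2\}$ and
$q'_5\equiv\pm q_5\pmod5$, and
\[
4\kappa=30K_Y^2=100+30(\delta_{x_5}+\delta_{x'_5})=
\begin{cases}
148&\text{if }q_5=q'_5=1,\\
-140&\text{if }q_5=q'_5=4,\\
4&\text{otherwise.}
\end{cases}
\]
In the middle case $x_5$ and $x'_5$ are rational double points, so
$K_Y\in5\Lambda$. This is impossible because $25\nmid140$. Hence
$\kappa\in\{1,37\}$.

By \eqref{E},
\begin{equation}\label{KY}
K_Y=\pi^*K_S-\Big(1-\frac1m\Big)E.
\end{equation}
It follows that
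\[
K_S^2\ge K_Y^2\ge\frac2{15}>\frac18\ge
3\Big(\frac1{30}+\frac1{120m}\Big)=3e_{orb}(S).
\]
By Theorem \ref{bmy}, $K_S$ is not nef. As $S$ has Picard number $1$, $-K_S$
is ample.
\end{proof}

This proves (2) of Theorem \ref{class}. The other assertions come from the
next proposition, whose proof is given in Section \ref{sec:fib}.

\begin{proposition}\label{fib}
There is a morphism $\varphi:Y\to\PP^1$ with general fibre $\PP^1$ such that
every fibre has irreducible support and $E$ is a section.
\end{proposition}

\begin{lemma}\label{mult}
The fibre of $\varphi$ through $x_\ell$ has multiplicity $\ell$. All other
fibres are smooth and lie in the smooth locus of $Y$.
\end{lemma}

\begin{proof}
Let $nC$ be a fibre, with $C$ reduced. Then $C$ meets $E$ in one point, and
$CE=1/n$. If $n=1$, the fibre is an integral curve of arithmetic genus $0$.
It is then a smooth Cartier divisor, so $Y$ is smooth along it. If $C$ meets
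$E$ at a smooth point of $Y$, then $CE\in\Z$, so $n=1$. If $C$ meets $E$ at
$x_\ell$, then $n\ne1$ and $CE\in\frac1\ell\Z$, so $n=\ell$.
\end{proof}

The quotient map $\PP^1\to\PP^1/\Af$ has three branch points, with
ramification indices $2,3,5$. Identify its target with the base of $\varphi$
so that the point of index $\ell$ is $\varphi(x_\ell)$. Let $X$ be the
normalization of $Y\times_{\PP^1}\PP^1$, with projections
\[
\gamma:X\to Y=X/\Af,\qquad\psi:X\to\PP^1.
\]
The surface $X$ is irreducible, because the general fibre of $\varphi$ is.
Near a general point of the fibre through $x_\ell$, the fibre product is
given by $s^\ell=v^\ell$, where $s$ is a coordinate on the new base and $v=0$
is the reduced fibre. Its normalization consists of the $\ell$ sheets
$s=\zeta v$, $\zeta^\ell=1$. Hence the fibres of $\psi$ are reduced, and
$\gamma$ is \'etale in codimension one. By purity of the branch locus,
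$\gamma$ is \'etale over the smooth locus of $Y$, which contains $S^0$.

So $S^0$ has a connected \'etale cover of degree $60$. This already proves
Theorem \ref{main}. To finish the classification we identify $X$.

\begin{proposition}\label{cover}
There is an $\Af$-equivariant isomorphism $X\cong(\Bl_0\PP^2)/\mu_{2m}$ that
takes $\tilde E:=\gamma^{-1}(E)$ to the image of the exceptional curve.
\end{proposition}

\begin{proof}
The curve $\tilde E$ is an invariant section of $\psi$, and
$\tilde E^2=60E^2=-2m$. We first check that every fibre $\Phi$ of $\psi$ is
irreducible. This is clear unless $\Phi$ lies over some $\varphi(x_\ell)$.
In that case the stabilizer $\Z/\ell$ of $\Phi$ permutes its components
transitively and fixes the point $\Phi\cap\tilde E$. Near this point $\gamma$
is a connected cover of degree $\ell$, branched only at $x_\ell$. It is thus
the smooth local cover of $x_\ell$. Since $\tilde E$ is a section, only one
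component of $\Phi$ passes through this smooth point. That component is
invariant, so it is all of $\Phi$.

All fibres of $\psi$ are now integral of arithmetic genus $0$. Hence $X$ is
the Hirzebruch surface $F_{2m}$, with negative section $\tilde E$. The
sections disjoint from $\tilde E$ form an affine space on which $\Af$ acts by
affine maps, and averaging gives an invariant one. Taking it as the zero
section, we see that $X$ is the projective completion of
$\mathcal{O}_{\PP^1}(2m)$, with an $\Af$-linearization of this line bundle.
Such a linearization is unique, since $\Af$ has no non-trivial characters.

On the other hand, $\Bl_0\PP^2$ is the projective completion of
$\mathcal{O}(1)$ over the line at infinity. So $(\Bl_0\PP^2)/\mu_{2m}$ is also
the projective completion of $\mathcal{O}(2m)$ with a linearization for
$I_m/\mu_{2m}=\Af$. The assertion follows.
\end{proof}

Dividing by $\Af$ and contracting $E$ gives $S\cong\PP^2/I_m$. The cover
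$\gamma^{-1}(S^0)$ is the complement of a finite set in the total space of
$\mathcal{O}_{\PP^1}(2m)$, so it is simply connected. This proves (4) and (5).

The stabilizer $\Z/\ell$ of a fibre over $\varphi(x_\ell)$ has two fixed
points on that fibre, lying over $x_\ell$ and $x'_\ell$. Its weights at these
points are equal along the base and opposite along the fibre. So if $x_\ell$
has type $\frac1\ell(1,q)$, then $x'_\ell$ has type $\frac1\ell(1,\ell-q)$.
With Lemma \ref{four}, this proves (1).

Finally, $\varphi\circ g:S'\to\PP^1$ has exactly three singular fibres. Each
has only one component not contracted by $g$, hence only one $(-1)$-curve.
Contract curves in these fibres to reach a Hirzebruch surface. Every
connected component of the contracted locus contains a $(-1)$-curve, so this
locus maps to one point in each of the three fibres. Any three points in
distinct fibres lie on a section, by interpolation. This proves (3).

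\section{Proof of Proposition \ref{fib}}\label{sec:fib}

We keep the notation $Y$, $E$, $\Lambda$, $H$, $\kappa$. By
Lemma \ref{canonical}, $\kappa>0$ and $\kappa\equiv1\pmod{12}$.

\begin{lemma}\label{nocurve}
There is no irreducible curve $C\subset Y$ with $C^2<0$ and $K_YC<0$.
\end{lemma}

\begin{proof}
Suppose that $C$ is such a curve. Write its class as $dC_0$, with $d\ge1$ and
$C_0$ primitive in $\Lambda$. Then
\[
a:=-\ip{C_0}{C_0},\qquad b:=\ip H{C_0}
\]
are positive integers. Multiplied by $30$, Lemma \ref{adj} reads
\begin{equation}\label{ineq}
d^2a+2db\le60-15n_2-20n_3-24n_5,
\end{equation}
where $n_\ell$ is the number of singular points of order $\ell$ on $C$. If
$\ell\nmid d$, then $C\notin\ell\Lambda$, so $n_\ell\ge1$ by
Lemma \ref{lattice}(2). This gives the following bounds for the two sides of
\eqref{ineq}.
\[
\renewcommand\arraystretch{1.2}
\begin{array}{|c|c|c|c|c|c|c|c|}
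\hline
d&1&2&3&4&5&6&\ge7\\
\hline
\text{left side at least}&3&8&15&24&35&48&63\\
\text{right side at most}&1&16&21&16&25&36&60\\
\hline
\end{array}
\]
Hence either $d=2$ and $a+b\le4$, or $d=3$ and $3a+2b\le7$. In both cases
$a+b\le4$.

By Lemma \ref{lattice}(1) applied to $H$ and $C_0$, the number $b^2+\kappa a$
is a square. So $b^2+a$ is congruent to $0$, $1$, $4$ or $9$ modulo $12$. For
\[
(a,b)=(1,1),\ (1,2),\ (1,3),\ (2,1),\ (2,2),\ (3,1)
\]
its values are $2,5,10,3,6,4$. Therefore $(a,b)=(3,1)$ and $d=2$.

Now $C\notin3\Lambda$, whereas $\ip CC=-12\equiv0\pmod3$. By
Lemma \ref{lattice}(2) for $\ell=3$, both $u(C)$ and $u'(C)$ are non-zero.
Thus $n_3=2$. Since also $n_5\ge1$, the right side of \eqref{ineq} is
negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fib}]
The cone $\overline{NE}(Y)$ has two extremal rays. One is spanned by $E$,
because $E^2<0$. Let $z$ span the other. The divisor $-\pi^*K_S$ is nef,
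numerically non-trivial and zero on $E$, so it is positive on $z$. An ample
class is a positive combination of $E$ and $z$ and meets $E$ positively, so
$Ez>0$. Thus $K_Yz<0$ by \eqref{KY}.

Let $\varphi$ be the contraction of this ray given by Theorem \ref{cone}. It
does not contract $E$, and by Lemma \ref{nocurve} it is not birational. So it
maps $Y$ onto a smooth curve dominated by $E$, that is, onto $\PP^1$. A general
fibre $F$ has $K_YF<0$, so $F\cong\PP^1$ and $K_YF=-2$. All components of
fibres are numerically proportional to $F$, so two distinct components cannot
meet. Since the fibres are connected, they have irreducible support.

It remains to show that the positive integer $h=EF$ equals $1$. The class
$hK_Y+2E$ is orthogonal to $F$. Since $F^2=0$ and the Picard number is $2$,
this class is numerically a multiple of $F$, and so has square zero. By
\eqref{E},
\[
0=\tfrac14\ip{hK_Y+2E}{hK_Y+2E}=\kappa h^2+(m-1)h-m
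=(\kappa h^2-1)+(m-1)(h-1).
\]
Both terms on the right are non-negative, so $h=\kappa=1$.
\end{proof}

\begin{thebibliography}{JPP2}

\bibitem[Bel]{Bel} G. Belousov, \emph{The maximal number of singular points
on log del Pezzo surfaces}, J. Math. Sci. Univ. Tokyo \textbf{16} (2009),
231--238; arXiv:0805.4588.

\bibitem[BH]{BH} G. Belousov and D. Hwang, \emph{Del Pezzo surfaces with four
log terminal singularities}, arXiv:2411.01957.

\bibitem[Bri]{Bri} E. Brieskorn, \emph{Rationale Singularit\"aten komplexer
Fl\"achen}, Invent. Math. \textbf{4} (1968), 336--358.

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{$O(2)$ actions on the
$5$-sphere}, Invent. Math. \textbf{87} (1987), 457--476.

\bibitem[HK1]{HK1} D. Hwang and J. Keum, \emph{Algebraic Montgomery-Yang
problem: the noncyclic case}, Math. Ann. \textbf{350} (2011), 721--754;
arXiv:0904.2975.

\bibitem[HK2]{HK2} D. Hwang and J. Keum, \emph{Algebraic Montgomery-Yang
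problem: the nonrational surface case}, Michigan Math. J. \textbf{62} (2013),
3--37.

\bibitem[HK3]{HK3} D. Hwang and J. Keum, \emph{Algebraic Montgomery-Yang
problem: the log del Pezzo surface case}, J. Math. Soc. Japan \textbf{66}
(2014), 1073--1089.

\bibitem[JPP1]{JPP1} W. Jo, J. Park and K. Park, \emph{Algebraic
Montgomery-Yang problem and smooth obstructions}, arXiv:2402.04569.

\bibitem[JPP2]{JPP2} W. Jo, J. Park and K. Park, \emph{The algebraic
Montgomery-Yang problem}, arXiv:2607.06686.

\bibitem[KeM]{KeM} S. Keel and J. McKernan, \emph{Rational curves on
quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999),
no.~669.

\bibitem[KNS]{KNS} R. Kobayashi, S. Nakamura and F. Sakai, \emph{A numerical
characterization of ball quotients for normal surfaces with branch loci},
Proc. Japan Acad. Ser. A \textbf{65} (1989), 238--241.

\bibitem[Kol08]{Kol08} J. Koll\'ar, \emph{Is there a topological
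Bogomolov-Miyaoka-Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008),
203--236.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model
program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[KoM]{KoM} J. Koll\'ar and S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press,
1998.

\bibitem[Lac]{Lac} J. Lacini, \emph{On rank one log del Pezzo surfaces in
characteristic different from two and three}, arXiv:2005.14544.

\bibitem[Meg]{Meg} G. Megyesi, \emph{Generalisation of the
Bogomolov-Miyaoka-Yau inequality to singular surfaces}, Proc. London Math.
Soc. \textbf{78} (1999), 241--282.

\bibitem[MT]{MT} M. Miyanishi and S. Tsunoda, \emph{Non-complete algebraic
surfaces with logarithmic Kodaira dimension $-\infty$ and with non-connected
boundaries at infinity}, Japan. J. Math. \textbf{10} (1984), 195--242.

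\bibitem[Miy]{Miy} Y. Miyaoka, \emph{The maximal number of quotient
singularities on surfaces with given numerical invariants}, Math. Ann.
\textbf{268} (1984), 159--171.

\bibitem[MY]{MY} D. Montgomery and C. T. Yang, \emph{Differentiable
pseudo-free circle actions on homotopy seven spheres}, Lecture Notes in Math.
298, Springer, 1972, 41--101.

\end{thebibliography}

\end{document}
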